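\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\AR}{\forall\mathbb{R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\newtheorem{exam}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\title[D-Stability is Universal]{D-Stability is Universal: Incidence Digraphs of Hypernetworks and the Complexity of Matrix Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

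\begin{document}

\begin{abstract}
A real square matrix~$A$ is D-stable if~$DA$ is Hurwitz stable for every positive diagonal matrix~$D$. How to recognize these matrices is a problem that goes back to Arrow and McManus in 1958. Here we determine its complexity: D-stability is complete for the universal theory of the reals, and hence coNP-hard, even for matrices with entries $0,\pm1$. We also show, with no complexity assumption, that every semialgebraic set is an affine section of a set of D-stable matrices, and that the least degree of polynomial inequalities that characterize D-stability in dimension~$n$ is~$2^{\Theta(n)}$. The hardness extends to D-semistability, total stability, robust D-stability and the complex structured singular value. The proofs write a polynomial system as a hypernetwork and attach linear oscillators to the nodes of its incidence digraph.
\end{abstract}

\maketitle

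\section{Introduction}

In many network dynamical systems the interactions between the nodes are known better than the rates at which the nodes respond to them. Near an equilibrium, such a system has the form
\begin{equation}\label{eq:lin}
\dot z = DAz,
\end{equation}
where $A\in\R^{n\times n}$ is given and~$D$ is an unknown positive diagonal matrix. For example, the Lotka--Volterra equations $\dot x_j = x_j(r_j+(Ax)_j)$ have Jacobian $\diag(x^*)A$ at a positive equilibrium~$x^*$, and every positive~$x^*$ occurs for some growth rates~$r_j$; cf.~\cite{HS98}. The matrix~$A$ is \emph{D-stable} if~\eqref{eq:lin} is asymptotically stable for all~$D$. Arrow and McManus~\cite{AM58} studied this property for markets whose prices adjust at unknown speeds.

The characterization of D-stable matrices is one of the oldest open problems on matrix stability; see~\cite{H92,K19} for reviews. There are many sufficient conditions~\cite{J74}. Exact criteria are available for $n=3$~\cite{C76}, for $n=4$~\cite{KL98}, and for tridiagonal and acyclic matrices~\cite{CDJ82,BH84}. Chen, Fan and Yu~\cite{CFY95} expressed D-stability through a real structured singular value. That quantity is NP-hard to compute in general~\cite{BYDM94}, but a reduction \emph{to} a hard problem gives no lower bound. The closest hardness results that we know are the coNP-completeness of recognizing P-matrices, due to Coxson~\cite{C94}, and the work of Koerts, B\"urger, van der Schaft and De Persis~\cite{KBSP17}. The latter authors characterize consensus for all parameter values in partially damped second-order networks by an NP-complete coloring problem. In both cases the obstruction is a pattern of signs. We will see that the obstructions to D-stability can be the solutions of arbitrary polynomial equations.

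In this work we state our reductions in the language of networks with higher-order interactions. We borrow two notions from the study of synchrony by Aguiar, Bick and Dias~\cite{ABD23}. First, with product coupling, a hyperedge whose tail is a multiset of cells is a monomial. Second, if each hyperedge is made into a node of the \emph{incidence digraph}, then a question about higher-order interactions can become a question about a single matrix. In~\cite{ABD23} this makes algorithms for networks available for hypernetworks. We use it to index the variables and terms of a polynomial system. The following example shows the mechanism of the reductions.

\begin{exam}\label{ex:first}
For $\theta\in\R$ consider the following system of the form~\eqref{eq:lin}, in which two oscillators are coupled through two damped nodes:
\begin{align*}
\dot p_1 &= d_1(q_1+y_1), & \dot q_1 &= d_2(-p_1+\theta y_2),\\
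\dot p_2 &= d_3(q_2-y_1), & \dot q_2 &= d_4(-p_2-y_2),\\
\dot y_1 &= d_5(p_2-p_1-y_1), & \dot y_2 &= d_6(q_2-\theta q_1-y_2).
\end{align*}
The energy $\frac12 z^\tr D^{-1}z$ has derivative $-y_1^2-y_2^2$. Hence a mode that does not decay has $y_1=y_2=0$, and its complex amplitudes satisfy $p_2=p_1$ and $q_2=\theta q_1$. Taking its frequency to be positive, they also satisfy $q_r=\ii\lambda_rp_r$ with $\lambda_r>0$. Every choice of $\lambda_1,\lambda_2$ occurs for some~$D$. So the matrix fails to be D-stable exactly when $\lambda_2=\theta\lambda_1$ has a positive solution, that is, when $\theta>0$.

Damped nodes thus impose linear equations, and oscillators impose right angles. A right angle can in turn compute the state of a hyperedge. If $x_1,x_2,x_3>0$, $p=x_1+\ii$ and $q=\ii x_3-x_2$, then
\[
\bar pq=(x_3-x_1x_2)+\ii(x_1x_3+x_2).
\]
Therefore $q=\ii\lambda p$ for some $\lambda>0$ if and only if $x_3=x_1x_2$.

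Three questions arise. How hard is it to decide D-stability? Which sets of parameters~$\theta$ can be singled out by D-stability? Is the difficulty confined to matrices that, like this one, have undamped nodes?
\hfill$\Diamond$
\end{exam}

We answer all three. Deciding D-stability is $\AR$-complete, that is, equivalent to deciding that an arbitrary system of polynomial equations and inequalities has no real solution (Theorem~\ref{thm:complete}). Every semialgebraic set of parameters occurs (Theorem~\ref{thm:universal}), and any characterization by polynomial inequalities needs degree exponential in~$n$ (Theorem~\ref{thm:degree}). Finally, it is just as hard to tell interior points of the set of D-stable matrices from exterior points (Theorem~\ref{thm:gap}). Encoding arithmetic by plane geometry is familiar from the universality theorems for point configurations and linkages~\cite{M88,KM02}; the new step is to realize it by the undamped modes of~\eqref{eq:lin}.

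Section~\ref{sec:prelim} collects definitions and the results that we quote. In Section~\ref{sec:osc} we associate a matrix with each hypernetwork. Section~\ref{sec:univ} deduces completeness, universality and the degree bound. Section~\ref{sec:robust} treats the robust versions of the problem, and Section~\ref{sec:disc} discusses what remains open.

\section{Preliminaries on stability, complexity and hypernetworks}\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm and $\langle a,b\rangle=\re(\bar ab)$ for the planar inner product of $a,b\in\C$. A real square matrix is \emph{stable} if all its eigenvalues have negative real part. The letter~$D$ always denotes a diagonal matrix with positive diagonal entries~$d_j$.

\subsection{Stability classes}

\begin{Def}
A matrix $A\in\R^{n\times n}$ is
\begin{enumerate}
\item \emph{D-stable} if~$DA$ is stable for all~$D$;
\item \emph{D-semistable} if no~$DA$ has an eigenvalue with positive real part;
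\item \emph{totally stable} if all its principal submatrices are D-stable;
\item \emph{robustly D-stable} if all real matrices near~$A$ are D-stable;
\item \emph{reversing} if for every nonzero $z\in\C^n$ there is an index~$j$ with $\langle z_j,(Az)_j\rangle<0$.\hfill$\Diamond$
\end{enumerate}
\end{Def}

\begin{lemma}\label{lem:rev}
A reversing matrix is totally stable and robustly D-stable.
\end{lemma}

\begin{proof}
Suppose that a principal submatrix~$A'$ satisfies $DA'z=sz$ with $z\neq0$ and $\re s\geq0$. Extend~$z$ by zeros. Then each $\langle z_j,(Az)_j\rangle$ equals $(\re s)|z_j|^2/d_j$ or~$0$, so~$A$ is not reversing. The reversing matrices form an open set, because $\max_{|z|=1}\min_j\langle z_j,(Az)_j\rangle$ is continuous in~$A$.
\end{proof}

\subsection{The existential theory of the reals}

A set is \emph{described by} finitely many real polynomials if it is a Boolean combination of sign conditions on them; such sets are \emph{semialgebraic}. The class~$\ER$ consists of the decision problems that reduce in polynomial time to deciding whether a set described by given integer polynomials is nonempty. The complementary problems form the class~$\AR$. Reductions are many-one reductions on Turing machines, and input matrices have rational entries. One has $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$; see, for example,~\cite{SS17}.

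We use three published results. The second is the special case of the main theorem of~\cite{JPT13} in which the domain is a cube.

\begin{thm}[\cite{AAM22}]\label{thm:inv}
The following problem, called \textup{ETR-INV}, is $\ER$-complete: Given finitely many equations of the forms $u=1$, $u+u'=u''$ and $uu'=1$, decide whether they have a solution with all variables in~$[\frac12,2]$.
\end{thm}

\begin{thm}[\cite{JPT13}]\label{thm:min}
There is an absolute constant~$c_0$ with the following property. If an integer polynomial in $k\geq2$ variables has degree at most four, has coefficients of absolute value at most $H\geq2$, and is positive on $[-3,3]^k$, then its minimum on this cube is at least $H^{-2^{c_0k}}$.
\end{thm}

\begin{thm}[{\cite[Theorem 14.16]{BPR06}}]\label{thm:qe}
If a subset of $\R^l\times\R^k$ is described by polynomials of degree at most $d\geq2$, then its projection to~$\R^l$ is described by polynomials of degree~$d^{O(k)}$.
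\end{thm}

Note that~$A$ fails to be D-stable if and only if there are $d\in\R^n$, $s\in\C$ and $z\in\C^n$ with
\begin{equation}\label{eq:witness}
d_1,\dotsc,d_n>0,\qquad \re s\geq0,\qquad |z|^2=1,\qquad \diag(d)Az=sz.
\end{equation}
These conditions have degree at most three in the entries of~$A$ and $3n+2$ further real variables. In particular, D-stability belongs to~$\AR$.

\subsection{Hypernetworks and incidence digraphs}

We need the hypernetworks of~\cite{ABD23} only for product coupling, tails of cardinality two and heads of cardinality one. We allow parallel hyperedges.

\begin{Def}
A \emph{hypernetwork}~$\Hc$ consists of a finite nonempty set~$C$ of \emph{cells}, a \emph{reference cell} $0\notin C$, and a finite set~$E$ of \emph{hyperedges}. Each $e\in E$ has a \emph{tail} $T(e)=\{j,k\}$, which is a multiset of elements of $C\cup\{0\}$, a \emph{head} in~$C$, and a \emph{weight} $w_e\in\R$. The \emph{weight matrix} $W\in\R^{C\times E}$ has $W_{ce}=w_e$ if~$c$ is the head of~$e$, and $W_{ce}=0$ otherwise. With the convention $x_0=1$, the \emph{vector field} of~$\Hc$ is
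\[
F_c(x)=\sum_{e\in E}W_{ce}\prod_{j\in T(e)}x_j,\qquad c\in C,\ x\in\R^C.
\]
An \emph{equilibrium} is a zero of~$F$. It is \emph{positive} if all its coordinates are positive.
\hfill$\Diamond$
\end{Def}

\begin{rem}\label{rem:poly}
Every system of polynomial equations of degree at most two has the form $F(x)=0$. Take one cell for each variable, one cell for each equation, and one hyperedge for each term. The cells of the variables receive no hyperedges. The cells of the equations lie in no tail, so their states are unconstrained. Squares, linear terms and constants have tails $\{j,j\}$, $\{0,j\}$ and $\{0,0\}$. An integer coefficient can be split into parallel hyperedges of weight~$\pm1$.
\hfill$\Diamond$
\end{rem}

The \emph{incidence digraph} of~$\Hc$ has the node set $N=\{0\}\cup C\cup E$, with edges from the tail of each hyperedge~$e$ to~$e$ and from~$e$ to its head. We write $\nu=\#N$. For a vector~$x$ indexed by~$N$, let~$x_C$ and~$x_E$ be its restrictions to~$C$ and~$E$. The equilibria of~$\Hc$ are the restrictions~$x_C$ of the solutions $x\in\R^N$ of
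\begin{equation}\label{eq:inc}
x_0=1,\qquad x_e=x_jx_k\ \text{ whenever }T(e)=\{j,k\},\qquad Wx_E=0.
\end{equation}
In this form the weights enter only through a linear equation, and each nonlinear equation involves at most three nodes.

\section{Oscillator networks on the incidence digraph}\label{sec:osc}

We first extend Example~\ref{ex:first} to arbitrary linear equations and right angles, and then apply the construction to~\eqref{eq:inc}.

\subsection{Quadrature systems}

\begin{Def}
A \emph{quadrature system}~$\Sigma$ in the unknowns $\zeta\in\C^M$ consists of a real matrix~$L$ with~$M$ columns and a list of pairs $(P_r,Q_r)$, $r=1,\dotsc,m$, of linear forms with real coefficients. We require that each unknown is itself one of these~$2m$ forms. A \emph{solution} of~$\Sigma$ is a nonzero~$\zeta$ such that $L\zeta=0$ and
\[
Q_r\zeta=\ii\lambda_rP_r\zeta,\qquad r=1,\dotsc,m,
\]
for some $\lambda_1,\dotsc,\lambda_m>0$.
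\hfill$\Diamond$
\end{Def}

Let~$U$ be the matrix with rows $P_1,\dotsc,P_m,Q_1,\dotsc,Q_m$. For each unknown choose one row of~$U$ that equals it, and let~$R$ be the $M\times2m$ matrix that selects the corresponding coordinates. Thus $RU=I$. Set
\begin{equation}\label{eq:matrices}
K=\begin{bmatrix}I-UR\\ LR\end{bmatrix},\qquad
J=\begin{bmatrix}0&I_m\\-I_m&0\end{bmatrix},\qquad
A_\Sigma=\begin{bmatrix}J&-K^\tr\\K&-I\end{bmatrix}.
\end{equation}
For $v\in\C^{2m}$ we have $Kv=0$ if and only if $v=U\zeta$ for some~$\zeta$ with $L\zeta=0$. We write $v=(p,q)$ with $p,q\in\C^m$, so that $Jv=(q,-p)$.

\begin{prop}\label{prop:quad}
The matrix~$A_\Sigma$ is D-stable if and only if~$\Sigma$ has no solution.
\end{prop}

\begin{proof}
Let~$\zeta$ be a solution and put $v=U\zeta\neq0$. For the positive diagonal matrix $D_0=\diag(\lambda_1^{-1},\dotsc,\lambda_m^{-1},\lambda_1,\dotsc,\lambda_m)$ we have
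\begin{equation}\label{eq:mode}
Kv=0,\qquad D_0Jv=\ii v.
\end{equation}
Hence $(v,0)$ is an eigenvector of $\diag(D_0,I)A_\Sigma$ with eigenvalue~$\ii$.

Conversely, suppose that $DA_\Sigma z=sz$ with $z=(v,y)\neq0$ and $\re s\geq0$. Then
\[
(\re s)\,z^*D^{-1}z=\re(z^*A_\Sigma z)=-|y|^2.
\]
So $y=0$ and $s=\ii\omega$ with $\omega\in\R$. The eigenvalue equation becomes $Kv=0$ and $D_0Jv=\ii\omega v$, where~$D_0$ is now the leading $2m\times2m$ block of~$D$. Since~$J$ is invertible, $\omega\neq0$. After complex conjugation we may assume $\omega>0$. Then $q_r=\ii(\omega/d_r)p_r$ for all~$r$, and $v=U\zeta$ for a solution~$\zeta$ of~$\Sigma$.
\end{proof}

\begin{rem}
The use of an energy with semidefinite derivative to study D-stability is classical; see~\cite{CDJ82}.
\hfill$\Diamond$
\end{rem}

\subsection{The matrix of a hypernetwork}

\begin{Def}\label{def:sigma}
The quadrature system~$\Sigma(\Hc)$ of a hypernetwork~$\Hc$ has two unknowns $\xi_a,\eta_a$ for each node $a\in N$ of the incidence digraph. Its linear equation is $W\xi_E=0$, and its pairs are
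\begin{itemize}
\item[(a)] $(\xi_0,\ \eta_a)$ for $a\in N$;
\item[(b)] $(\xi_a,\ \eta_0)$ for $a\in N$;
\item[(c)] $(\xi_0+\eta_0,\ \eta_a-\xi_a)$ for $a\in N$;
\item[(d)] $(\xi_j+\eta_0,\ \eta_e-\xi_k)$ for $e\in E$, where $T(e)=\{j,k\}$ is taken in a fixed order.
\end{itemize}
We write $A_\Hc=A_{\Sigma(\Hc)}$.
\hfill$\Diamond$
\end{Def}

The pairs (a) and (b) fix the phases of the two layers~$\xi$ and~$\eta$, the pairs~(c) synchronize their amplitudes, and the pairs~(d) compute the states of the hyperedges.

\begin{prop}\label{prop:sol}
The solutions of~$\Sigma(\Hc)$ are the nonzero complex multiples of the vectors $(\xi,\eta)=(x,\ii x)$, where~$x$ is a positive solution of~\eqref{eq:inc}.
\end{prop}

\begin{proof}
If $\xi_0=0$, then~(a) gives $\eta=0$ and~(b) gives $\xi=0$. So every solution can be scaled to have $\xi_0=1$. With this normalization, the conditions from~(a) and~(b) say precisely that $\xi=x$ and $\eta=\ii x'$ for positive real vectors $x,x'$.

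If $p\neq0$, then $q=\ii\lambda p$ for some $\lambda>0$ if and only if $\bar pq$ has zero real part and positive imaginary part. For nodes $a,j,k$ we have
\begin{equation}\label{eq:product}
\overline{(x_j+\ii x_0')}\,(\ii x_a'-x_k)=(x_0'x_a'-x_jx_k)+\ii(x_jx_a'+x_0'x_k),
\end{equation}
and the imaginary part is positive. Hence~(c) is equivalent to $x_0'x_a'=x_a$ for all~$a$. The case $a=0$ gives $x_0'=1$, so~(c) is equivalent to $x'=x$. Given this, (d) is equivalent to $x_e=x_jx_k$. The remaining condition is $Wx_E=0$.
\end{proof}

\begin{thm}\label{thm:main}
The matrix~$A_\Hc$ is D-stable if and only if~$\Hc$ has no positive equilibrium. It has order at most~$17\nu$, and $A_\Hc+A_\Hc^\tr$ is diagonal. As a function of the weights, each of its entries is $0$, $\pm1$ or $\pm w_e$ for some~$e$, and every~$w_e$ occurs.
\end{thm}

\begin{proof}
The first assertion follows from Propositions~\ref{prop:quad} and~\ref{prop:sol}. There are $m=3\nu+\#E\leq4\nu$ pairs, and the order is $4m+\#C\leq17\nu$. The symmetric part is diagonal by~\eqref{eq:matrices}. The rows of $I-UR$ whose index is selected by~$R$ vanish. Every other row has a~$1$ on the diagonal and the entries of a row of~$-U$, which are $0,\pm1$, in the selected columns. Finally, $LR$ consists of the columns of~$W$ and zero columns.
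\end{proof}

\section{Universality of D-stability}\label{sec:univ}

By Theorem~\ref{thm:main}, the existence of a positive equilibrium for a network with higher-order interactions is a question of linear stability for a network with pairwise interactions. We draw three consequences.

\subsection{Computational complexity}

\begin{lemma}\label{lem:inv}
From an instance of \textup{ETR-INV} one can construct in polynomial time a hypernetwork with weights~$\pm1$ that has an equilibrium in $(0,1]^C$ if the instance is solvable, and no real equilibrium otherwise.
\end{lemma}

\begin{proof}
Substitute $u=2x$ for each variable~$u$. The equations take the forms $2x=1$, $x+x'=x''$ and $4xx'=1$. For each variable~$x$ add a new variable~$y$ and the equation
\[
(4x-1)(1-x)=(2y-1)^2.
\]
It has a real solution~$y$ if and only if $x\in[\frac14,1]$. In that case the left side is at most~$\frac9{16}$, so we can take $y\in[\frac12,\frac78]$. All coefficients are bounded integers. Apply Remark~\ref{rem:poly}, and give the cells of the equations the state~$1$.
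\end{proof}

\begin{thm}\label{thm:complete}
Deciding whether a matrix is D-stable is $\AR$-complete. This remains true for matrices~$A$ with entries $0,\pm1$ such that $A+A^\tr$ is diagonal.
\end{thm}

\begin{proof}
Membership follows from~\eqref{eq:witness}. If~$\Hc$ is the hypernetwork of Lemma~\ref{lem:inv}, then~$A_\Hc$ can be computed in polynomial time. By Theorem~\ref{thm:main} it has the stated form, and it is D-stable if and only if the instance is unsolvable. Now use Theorem~\ref{thm:inv}.
\end{proof}

In particular, D-stability has no polynomial-time test unless $\mathrm{P}=\mathrm{NP}$, and no certificates that can be checked in polynomial time unless $\mathrm{NP}=\mathrm{coNP}$. Its failure has no such certificates unless $\mathrm{NP}=\ER$.

\subsection{Affine sections}

The D-stable matrices of a given order form a semialgebraic set, by~\eqref{eq:witness} and Theorem~\ref{thm:qe}. The next result shows that their affine sections obey no further restriction.

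\begin{thm}\label{thm:universal}
For every semialgebraic set $S\subseteq\R^k$ there are~$n$ and an injective affine map $\theta\mapsto A(\theta)$ from~$\R^k$ to~$\R^{n\times n}$ such that
\[
S=\{\theta\in\R^k\mid A(\theta)\text{ is D-stable}\}.
\]
\end{thm}

\begin{proof}
The complement of~$S$ is a finite union of sets of the form $\{f=0,\ g_1>0,\dotsc,g_l>0\}$. Such a set is the projection of the real zero set of $f^2+\sum_j(g_jy_j^2-1)^2$, where the~$y_j$ are new variables. Multiplying these polynomials, we obtain a polynomial~$h$ such that $\theta\notin S$ if and only if $h(\theta,y)=0$ for some real~$y$.

Every real number is a difference of two positive numbers. So $\theta\notin S$ if and only if the system
\[
x^+-x^--\theta=0,\qquad h(x^+-x^-,\,y^+-y^-)=0
\]
has a solution in positive vectors $x^\pm,y^\pm$. Expand the last equation and reduce its degree to at most two by repeatedly introducing a new variable for a product of two variables. The new variables are positive as well.

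Remark~\ref{rem:poly} gives a hypernetwork~$\Hc(\theta)$ that has a positive equilibrium if and only if $\theta\notin S$. It depends on~$\theta$ only through~$k$ hyperedges with tail $\{0,0\}$ and weights $-\theta_1,\dotsc,-\theta_k$. By Theorem~\ref{thm:main}, the map $A(\theta)=A_{\Hc(\theta)}$ has the required properties.
\end{proof}

\subsection{The degree of a characterization}

Let~$\Delta(n)$ be the least integer such that the set of D-stable $n\times n$ matrices is described by real polynomials of degree at most~$\Delta(n)$ in the entries. Any finite number of polynomials is allowed.

\begin{thm}\label{thm:degree}
For $n\geq204$ we have $2^{\lfloor n/68\rfloor-2}\leq\Delta(n)\leq2^{O(n)}$.
\end{thm}

\begin{proof}
The upper bound follows from~\eqref{eq:witness} and Theorem~\ref{thm:qe}. For the lower bound let $k=\lfloor n/68\rfloor-2\geq1$ and consider the equations
\[
x_1=\theta_1,\qquad x_{j+1}=x_j^2\quad(j=1,\dotsc,k),\qquad x_{k+1}=\theta_2.
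\]
Their hypernetwork has $2k+3$ cells and $2k+4$ hyperedges. Hence $\nu=4(k+2)$, and its matrix has order at most $68(k+2)\leq n$. Adding a diagonal block~$-I$, we obtain an affine family~$A(\theta)$ of order~$n$ that fails to be D-stable exactly on the curve
\[
\Gamma=\{(\theta_1,\theta_2)\mid\theta_1>0,\ \theta_2=\theta_1^{2^k}\}.
\]
Take polynomials of degree at most~$\Delta(n)$ that describe D-stability, compose them with~$A(\theta)$, and discard those that vanish identically. If each of the remaining polynomials had finitely many zeros on~$\Gamma$, then all signs would be constant near some point of~$\Gamma$. This is impossible since~$\Gamma$ has empty interior. So one of them, say $f\neq0$, satisfies $f(\theta_1,\theta_1^{2^k})\equiv0$. Then $\theta_2-\theta_1^{2^k}$ divides~$f$, and $\Delta(n)\geq2^k$.
\end{proof}

\begin{rem}
By comparison, the Routh--Hurwitz conditions describe stability by polynomials of degree~$O(n^2)$. Since minors have degree at most~$n$, Theorem~\ref{thm:degree} also shows that a criterion for D-stability written in terms of minors needs exponential degree in those minors.
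\hfill$\Diamond$
\end{rem}

\begin{exam}
The equations $x_1=2$ and $x_{j+1}=x_j^2$, $j=1,\dotsc,k$, give a matrix~$A_\Hc$ of order~$O(k)$ with entries $0,\pm1$ that is not D-stable. Suppose that $DA_\Hc$ is not stable, and let~$r$ be the index of the pair $(\xi_0,\eta_{k+1})$. The proofs of Propositions~\ref{prop:quad} and~\ref{prop:sol} give $d_r=\omega/x_{k+1}$ and $d_{m+r}=\omega x_{k+1}$. Thus $DA_\Hc$ is stable whenever the ratio of the largest to the smallest~$d_j$ is less than~$2^{2^{k+1}}$.
\hfill$\Diamond$
\end{exam}

\section{Robustness---separating stability from instability}\label{sec:robust}

The matrices~$A_\Hc$ have zero diagonal entries, and they lose stability only through eigenvalues on the imaginary axis. One might therefore hope that the problem becomes tractable once such borderline cases are excluded. We now show that it does not.

\subsection{Bounded amplitudes and weak feedback}

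Let~$\Hc$ be a hypernetwork with weights~$\pm1$ and fix a cell $t\in C$. Enlarge~$\Sigma(\Hc)$ by unknowns $\rho_a,\sigma_a$ and by the following pairs, for all $a\in N$:
\begin{itemize}
\item[(e)] $(\xi_a,\ \rho_a)$ and $(\xi_a+\rho_a+2\xi_0,\ \xi_a+\rho_a-2\xi_0)$;
\item[(f)] $(\eta_a,\ \sigma_a)$ and $(\eta_a+\sigma_a+2\eta_0,\ \eta_a+\sigma_a-2\eta_0)$.
\end{itemize}
They will bound all amplitudes in terms of~$\xi_0$. In this section $\zeta=(\xi,\eta,\rho,\sigma)$, and $m,L,U,R,K,J$ refer to the enlarged system. Let $g\in\R^{2m}$ be the coordinate vector such that~$g^\tr v$ is the $\xi_t$-component of~$Rv$. For $0<\eps\leq\frac12$ define
\begin{equation}\label{eq:B}
B_0=J-K^\tr K,\qquad
B=\begin{bmatrix}B_0&\eps g&-\eps g\\ \eps g^\tr&-1&0\\0&1&-1\end{bmatrix}.
\end{equation}
The matrix~$B$ acts on vectors $z=(v,\alpha,\beta)$. Its last two nodes filter the signal of cell~$t$ and feed it back.

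\begin{prop}\label{prop:unstable}
If~$\Hc$ has an equilibrium in $(0,1]^C$, then~$B$ is not D-semistable.
\end{prop}

\begin{proof}
Let $x\in(0,1]^N$ be the corresponding solution of~\eqref{eq:inc}. Put $\xi=x$, $\eta=\ii x$, $\rho_a=\ii\sqrt{4-x_a^2}$ and $\sigma=\ii\rho$. The number $u=x_a+\rho_a$ has modulus~$2$, so $\overline{(u+2)}(u-2)=4\ii\im u$ with $\im u>0$. Hence the conditions from~(e) hold, and multiplication by~$\ii$ gives those from~(f). By Proposition~\ref{prop:sol}, $\zeta$ solves the enlarged system. By~\eqref{eq:mode} there is a positive diagonal~$D_0$ such that $v^0=U\zeta$ satisfies $D_0B_0v^0=\ii v^0$. Moreover, $g^\tr v^0=x_t\neq0$.

Let $X=D_0^{1/2}B_0D_0^{1/2}$ and $h=D_0^{1/2}g$. Since $X+X^\tr$ is negative semidefinite, the rational function
\[
G(s)=g^\tr(sD_0^{-1}-B_0)^{-1}g=h^\tr(sI-X)^{-1}h
\]
is defined for $\re s>0$. If $Xy=\ii y$, then $y^*(X+X^\tr)y=0$, so $(X+X^\tr)y=0$ and $X^\tr y=-\ii y$. Therefore both $Y=\ker(X-\ii I)$ and~$Y^\perp$ are invariant under~$X$, and~$\ii$ is not an eigenvalue on~$Y^\perp$. Let~$\Pi$ be the orthogonal projection onto~$Y$ and $\gamma=|\Pi h|^2$. Then $G(s)-\gamma/(s-\ii)$ is holomorphic near~$\ii$. The vector $D_0^{-1/2}v^0$ lies in~$Y$ and is not orthogonal to~$h$, so $\gamma>0$. Thus $1/G$ has a simple zero at~$\ii$, with derivative~$1/\gamma$.

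By the implicit function theorem at $(s,d)=(\ii,0)$, the equation
\begin{equation}\label{eq:char}
\frac1{G(s)}=\frac{\eps^2d^2s}{(s+d)(ds+1)}
\end{equation}
has a solution $s=\ii+\gamma\eps^2d^2+o(d^2)$ as $d\to0$. Fix $d>0$ so small that $\re s>0$, and put
\[
v=(sD_0^{-1}-B_0)^{-1}g,\qquad \alpha=\frac{\eps d\,G(s)}{s+d},\qquad \beta=\frac{\alpha}{ds+1}.
\]
Equation~\eqref{eq:char} says that $\eps(\alpha-\beta)=1$. It follows from~\eqref{eq:B} that $(v,\alpha,\beta)$ is an eigenvector of $\diag(D_0,d,d^{-1})B$ with eigenvalue~$s$.
\end{proof}

In the converse direction we obtain an approximate equilibrium. The point is that its error is small \emph{relative to the state of cell~$t$}.

\begin{prop}\label{prop:approx}
There is an absolute positive integer~$\kappa$ such that the following holds for $\eps=\nu^{-\kappa}$. If~$B$ is not reversing, then there is $x\in[-3,3]^C$ with
\[
\max_{c\in C}|F_c(x)|\leq\frac{|x_t|}{100}.
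\]
\end{prop}

\begin{proof}
In this proof, the constants implied by $O(\cdot)$ are bounded by fixed polynomials in~$\nu$ and do not depend on~$\eps$. For example, the norms of~$U$, $K$ and~$W$ are~$O(1)$. We will require a fixed number of times that a quantity of size~$O(\eps)$ is small. Since $\nu\geq2$, a single exponent~$\kappa$ achieves this for all hypernetworks.

Let $z=(v,\alpha,\beta)\neq0$ satisfy
\begin{equation}\label{eq:nonrev}
\langle z_j,(Bz)_j\rangle\geq0\quad\text{for all }j.
\end{equation}
Write $\zeta=Rv=(\xi,\eta,\rho,\sigma)$ and $\delta=\eps|\xi_t|$.

\emph{Step 1: The linear equations and right angles hold approximately.}
The last two inequalities in~\eqref{eq:nonrev} are $\langle\alpha,\eps\xi_t-\alpha\rangle\geq0$ and $\langle\beta,\alpha-\beta\rangle\geq0$. They give $|\alpha|\leq\delta$ and $|\beta|^2+|\alpha-\beta|^2\leq|\alpha|^2$. In particular $v\neq0$. Scale~$z$ so that $|v|=1$; then $|\zeta|\leq1$ and $\delta\leq\eps$. The sum of the first~$2m$ inequalities in~\eqref{eq:nonrev} gives
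\[
|Kv|^2\leq\eps\langle\xi_t,\alpha-\beta\rangle\leq\delta^2.
\]
By the definition of~$K$, this implies $|v-U\zeta|\leq\delta$ and $|L\zeta|\leq\delta$. It also shows that the first~$2m$ components of~$Bz$ equal $Jv+O(\delta)$. With $v=(p,q)$, the inequalities~\eqref{eq:nonrev} for~$p_r$ and~$q_r$ therefore read $\langle p_r,q_r\rangle+O(\delta)\geq0$ and $-\langle p_r,q_r\rangle+O(\delta)\geq0$. We conclude that
\begin{equation}\label{eq:approx}
W\xi_E=O(\delta),\qquad\langle P_r\zeta,Q_r\zeta\rangle=O(\delta)\quad(r=1,\dotsc,m).
\end{equation}

\emph{Step 2: The reference amplitude is not small.}
Apply~\eqref{eq:approx} to the pair~(c) with $a=0$ and to the pairs~(e) and~(f). This yields
\begin{equation}\label{eq:norms}
\begin{aligned}
|\eta_0|^2&=|\xi_0|^2+O(\delta),\\
|\xi_a|^2+|\rho_a|^2&=4|\xi_0|^2+O(\delta),\\
|\eta_a|^2+|\sigma_a|^2&=4|\xi_0|^2+O(\delta).
\end{aligned}
\end{equation}
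Hence $|\zeta|^2=8\nu|\xi_0|^2+O(\eps)$. On the other hand $|U\zeta|\geq1-\eps\geq\frac12$, so $|\zeta|^{-1}=O(1)$. For large~$\kappa$ it follows that $|\xi_0|^{-1}=O(1)$.

Now divide~$z$ by~$\xi_0$, and keep the notation $\zeta=Rv$, $\delta=\eps|\xi_t|$. Then~\eqref{eq:approx} and~\eqref{eq:norms} remain valid, $\xi_0=1$, and $\delta=O(\eps)$. By~\eqref{eq:norms} all $|\xi_a|$ and $|\eta_a|$ are at most~$3$.

\emph{Step 3: The amplitudes give an approximate equilibrium.}
The pairs~(a) give $\re\eta_a=O(\delta)$. Together with~\eqref{eq:norms} this gives $\eta_0=\pm\ii+O(\delta)$. Replacing~$z$ by~$\bar z$ if necessary, we may take the plus sign. The pairs~(b) then give $\im\xi_a=O(\delta)$. Thus $x=\re\xi$ and $x'=\im\eta$ satisfy
\[
\xi=x+O(\delta),\qquad\eta=\ii x'+O(\delta),\qquad x_0=1,\qquad x_0'=1+O(\delta).
\]
By the real part of the identity~\eqref{eq:product}, the pairs~(c) give $x_a'=x_a+O(\delta)$, and the pairs~(d) give $x_e=x_jx_k+O(\delta)$. Since $Wx_E=O(\delta)$, we obtain $F(x_C)=O(\delta)$.

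Finally, $\delta=\eps|\xi_t|\leq\eps|x_t|+O(\eps)\delta$, so $\delta\leq2\eps|x_t|$. Therefore $|F(x_C)|\leq O(\eps)|x_t|$, which is at most $|x_t|/100$ for large~$\kappa$.
\end{proof}

\subsection{The separation theorem}

It remains to make the state of cell~$t$ smaller than any possible error. We do so by repeated squaring, a standard device in the theory of~$\ER$; cf.~\cite{SS17}.

\begin{thm}\label{thm:gap}
From an instance of \textup{ETR-INV} one can construct in polynomial time an integer matrix~$A$, with polynomially bounded entries, such that:\\
(i) If the instance is solvable, then some~$DA$ has an eigenvalue with positive real part.\\
(ii) If the instance is unsolvable, then~$A$ is reversing.
\end{thm}

\begin{proof}
Let~$\Hc^0$ be the hypernetwork of Lemma~\ref{lem:inv}, with cells~$C^0$, vector field~$F^0$, and~$\nu_0$ nodes in its incidence digraph. The polynomial $\sum_c(F^0_c)^2$ has degree at most four and integer coefficients of absolute value at most~$\nu_0^2$. If the instance is unsolvable, then this polynomial is positive. In that case Theorem~\ref{thm:min} gives
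\begin{equation}\label{eq:sep}
\max_{c\in C^0}|F^0_c(x)|\geq2^{-2^\ell}\quad\text{for all }x\in[-3,3]^{C^0},
\end{equation}
where $\ell=c_1\nu_0$ and~$c_1$ is an absolute positive integer.

Form~$\Hc$ from~$\Hc^0$ by adding variables $u_0,\dotsc,u_\ell$ and the equations
\[
8u_0-1=0,\qquad u_{j+1}-u_j^2=0\quad(j=0,\dotsc,\ell-1),
\]
as in Remark~\ref{rem:poly} and with weights~$\pm1$. Let~$t$ be the cell of~$u_\ell$. Take $\eps=\nu^{-\kappa}$ and $A=\eps^{-1}B$. This is an integer matrix with polynomially bounded entries, and the positive factor affects neither~(i) nor~(ii). Put $a_j=8^{-2^j}$.

If the instance is solvable, then $u_j=a_j$ extends an equilibrium of~$\Hc^0$ to an equilibrium of~$\Hc$ in $(0,1]^C$. So~(i) follows from Proposition~\ref{prop:unstable}.

Suppose that the instance is unsolvable and that~$B$ is not reversing. Proposition~\ref{prop:approx} gives a point of $[-3,3]^C$ at which all equations of~$\Hc$ hold up to the error $\tau=|u_\ell|/100\leq0.03$. We claim that $|u_j|\leq a_j+2\tau$ for all~$j$. This is clear for $j=0$. If it holds for~$j$, then
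\[
|u_{j+1}|\leq(a_j+2\tau)^2+\tau=a_{j+1}+(4a_j+4\tau+1)\tau\leq a_{j+1}+2\tau.
\]
For $j=\ell$ we obtain $100\tau\leq a_\ell+2\tau$. Hence $\tau<2^{-2^\ell}$, which contradicts~\eqref{eq:sep}.
\end{proof}

\begin{cor}\label{cor:classes}
Let~$\mathcal K$ be any class of D-semistable matrices that contains all reversing matrices. Then membership in~$\mathcal K$ is $\AR$-hard. In particular, robust D-stability is $\AR$-hard, and D-semistability and total stability are $\AR$-complete.
\end{cor}

\begin{proof}
Hardness follows from Theorems~\ref{thm:inv} and~\ref{thm:gap}, and it applies to the three named classes by Lemma~\ref{lem:rev}. The failure of D-semistability is expressed by~\eqref{eq:witness} with $\re s>0$. The failure of total stability is expressed by~\eqref{eq:witness} with the eigenvalue equation required only in the coordinates where $z_j\neq0$. So both properties belong to~$\AR$.
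\end{proof}

\subsection{The structured singular value}

The \emph{complex structured singular value}~$\mu(Z)$ of a square matrix~$Z$, for independent scalar uncertainties, is the largest spectral radius of~$\Lambda Z$ over complex diagonal matrices~$\Lambda$ with $|\Lambda_{jj}|\leq1$. It was introduced by Doyle~\cite{D82} as a measure of robust stability. Toker and \"Ozbay~\cite{TO98} proved that the purely complex $\mu$~problem is NP-hard. Theorem~\ref{thm:gap} gives its exact complexity.

\begin{cor}
Deciding whether a rational matrix~$Z$ has $\mu(Z)\geq1$ is $\ER$-complete.
\end{cor}

\begin{proof}
We have $\mu(Z)\geq1$ if and only if some $u\neq0$ satisfies $|(Zu)_j|\geq|u_j|$ for all~$j$. Indeed, an eigenvector of~$\Lambda Z$ for an eigenvalue of modulus at least one has this property, and for any such~$u$ we can choose~$\Lambda$ with $\Lambda Zu=u$. So the problem belongs to~$\ER$.

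Let~$A$ be the matrix of Theorem~\ref{thm:gap}. If $I-A$ is singular, then~$A$ is not reversing, and we take $Z=I$. Otherwise take $Z=(I+A)(I-A)^{-1}$. For $u=(I-A)z$ we have
\[
|(Zu)_j|^2-|u_j|^2=4\langle z_j,(Az)_j\rangle.
\]
In both cases $\mu(Z)\geq1$ if and only if~$A$ is not reversing, that is, if and only if the instance is solvable.
\end{proof}

\section{Discussion}\label{sec:disc}

In each fixed dimension, D-stability has a finite algebraic characterization by quantifier elimination. The question has been whether there is a manageable one for all dimensions. Our results give a negative answer in two precise senses. No description by polynomial inequalities has subexponential degree, and an efficient test would give an efficient algorithm for every existential statement about the real numbers. By Corollary~\ref{cor:classes}, passing to the interior or to the closure of the set of D-stable matrices does not remove the second obstacle.

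These are worst-case statements. They leave room for useful sufficient conditions and for exact criteria on special graphs, such as the acyclic ones in~\cite{BH84}. Both alternatives in Theorem~\ref{thm:gap} are open conditions, but we have given no lower bound on the distance from the constructed matrices to the boundary. We have also not determined the smallest dimension in which a given semialgebraic set occurs as a section.

Which related problems are universal in the same way? Additive D-stability, where $A-D$ takes the place of~$DA$, governs instabilities caused by diffusion. Our argument does not apply to it, because the unknown parameters there dissipate energy, whereas ours only tune undamped oscillators. One can also ask how far the graph of~$A$ must be from a tree before the difficulty appears. The construction shows that the type of the interactions is no obstacle: Predator--prey links of equal strength, with self-limitation for some species, already encode the positive equilibria of networks with higher-order interactions.

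\end{document}
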